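\documentclass[prd,preprint,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cM}{{\cal M}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Highly damped quasinormal modes: The arithmetic of two horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medved and Martin asked whether the real part of a highly damped quasinormal frequency $k$ depends on the angular momentum $\ell$ when the two horizons of Schwarzschild--de Sitter space nearly coincide. The potential that they singled out is exactly that of a Maxwell field. We determine its high overtones, with errors that are uniform in $\ell$ and remain so as the horizons merge. The modes form two purely imaginary ladders, one for each horizon, except where two rungs nearly coincide and push each other off the axis. We prove that this happens infinitely often for every mass, and that the real parts have the sharp envelope $(128\pi)^{-1/4}\sqrt{\kappa_b\kappa_c}\,[\ell(\ell+1)]^{3/2}|Mk|^{-3/4}$. The number of oscillating modes with damping below $Y$ grows linearly if the ratio $\kappa_c/\kappa_b$ of surface gravities is rational. It is asymptotic to an explicit multiple of $Y^{1/4}$ if and only if this ratio obeys a Diophantine condition, which holds for almost every mass. Double frequencies occur for a dense set of masses. For scalar and gravitational fields, we show that the $\ell$ dependence fades uniformly and compute the density of purely damped modes.
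\end{abstract}

\maketitle

\section{Introduction}

A disturbed black hole settles down by ringing at a discrete set of complex frequencies, its quasinormal modes \cite{Rev}. Only the first few are of use to an astronomer. The high overtones owe their fame to the proposal of Hod \cite{Hod}, taken up by Dreyer \cite{Dre}, that the limiting real part of the frequency measures a quantum of horizon area. Such a proposal needs that real part to be a property of the geometry alone, as the monodromy method of Motl and Neitzke \cite{MN} finds it to be for gravitational perturbations of Schwarzschild space.

Schwarzschild--de Sitter space is a natural place to test this idea. When its black hole and cosmological horizons are squeezed together, the potential takes the P\"oschl--Teller form, and the real part of every overtone appears to grow linearly with the angular momentum $\ell$ \cite{CL,Brink}. An early monodromy calculation \cite{CBA} found no dependence on $\ell$ at all. Medved and Martin \cite{MM} traced the conflict to the order of two limits. They observed that the term $\ell(\ell+1)f/r^2$, with $f$ the metric function, controls the squeezed potential, and a provisional calculation led them to a real part proportional to $[\ell(\ell+1)]^2$. They left a rigorous treatment open, along with the question of whether each horizon contributes its own family of modes.

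Much has been learned since. Cardoso, Nat\'ario and Schiappa \cite{CNS} found the correct monodromy contour and the leading quantization condition, and Shu and Shen \cite{SS} studied its first correction. For the potential $\ell(\ell+1)f/r^2$, which is exactly that of a Maxwell field, the leading condition gives $k=in\kappa_b$ or $k=im\kappa_c$, where $\kappa_b$ and $\kappa_c$ are the surface gravities. It therefore says only that the real part tends to zero. Numerically, Yoshida and Futamase \cite{YF} saw the real part oscillate with a decreasing amplitude. Konoplya and Zhidenko \cite{KZ} found no Maxwell mode with a nonzero real part beyond $n\approx5000$, and no high overtone in the second family. In asymptotically flat space, Casals and Ottewill \cite{CO} obtained a real part of order $n^{-3/2}$. Recent work has advanced both the expansion about the degenerate limit \cite{NMLC,FKMY} and the high-overtone expansion for other black holes \cite{HZ,JR,Hat}. To our knowledge, it does not determine the real parts of the high Maxwell overtones between two horizons, or even whether they are eventually zero.

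The aim of this paper is to settle that problem. Both families exist, and most of their members are purely imaginary. Infinitely many are not, and their real parts have an envelope that is cubic in $\ell$ and decays as $n^{-3/4}$; see equations (\ref{pair}) and (\ref{env}). How often they occur depends on how well $\kappa_c/\kappa_b$ is approximated by rationals; see equation (\ref{count}). Skakala and Visser \cite{SV} noticed earlier that the rationality of this ratio governs the periodicity of leading-order spectra. The effect found here is invisible at that order.

We borrow three ideas. The first is to express the mode condition through a composite monodromy \cite{CLMR,NMLC}, the second is the contour of \cite{CNS}, and the third is the use of the exact logarithmic monodromy at the singularity \cite{Brink2,CO}. Taken together, they reduce a third-order calculation to a first-order one whose error can be bounded. Section II contains the derivation and Section III compares the outcome with earlier work. Scalar and gravitational perturbations are treated in an Addendum.

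\section{Analysis}

We begin with some notation. The metric function is
\be
f(r)=1-\frac{2M}{r}-\frac{r^2}{a^2}\;,
\ee
with zeros at the horizons $r_b<r_c$ and at $r_0=-(r_b+r_c)$. To each zero we assign $\kappa_i=|f'(r_i)|/2$. The residues of $1/f$ add up to zero, so that $1/\kappa_0=1/\kappa_c-1/\kappa_b$. We set
\be
\Delta=\frac{r_c-r_b}{r_b}\;,\qquad
\theta=\frac{\kappa_c}{\kappa_b}=\frac{3+2\Delta}{(1+\Delta)(3+\Delta)}\;,\qquad
\sigma=\frac{\pi}{\kappa_c}+\frac{\pi}{\kappa_b}\;,\qquad
\tau=\frac{\pi}{\kappa_0}\;.
\ee
The ratio $\theta$ falls monotonically from $1$ to $0$ as $\Delta$ runs over the positive reals, so it can be used to label the mass at fixed $a$.

Let us take $r_b=1$ and $0<\Delta\le\Delta_0$, with $\Delta_0$ arbitrary but fixed. Then $M$, $\kappa_0$ and $\theta$ are bounded above and away from zero, whereas $\kappa_c<\kappa_b<1/2$ are both of order $\Delta$. Until we say otherwise, the constant in every $\cO$ symbol depends on $\Delta_0$ alone.

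With time dependence $e^{ikt}$ and tortoise coordinate $dx=dr/f$, the perturbation obeys
\be
\frac{d^2\psi}{dx^2}+(k^2-V)\psi=0\;,\qquad V=\frac{Lf}{r^2}\;,\qquad L=\ell(\ell+1)\ge2\;.
\label{ode}
\ee
The Wronskian $W(u,v)=f\,(u\,\partial_rv-v\,\partial_ru)$ of two solutions is constant and is unchanged by analytic continuation. Let $\psi_b(k)$ and $\psi_c(k)$ be the Frobenius solutions that behave as $e^{ikx}$ at $r_b$ and as $e^{-ikx}$ at $r_c$, respectively. The quasinormal frequencies are the zeros, in $\Ip k>0$, of the entire function\footnote{These are the frequencies at which a nonzero solution is regular on both future horizons. They can differ from the poles of the Green function only at integer multiples of $i\kappa_b$ or $i\kappa_c$.}
\be
D(k)=\frac{W(\psi_b(k),\psi_c(k))}{\Gamma(1+ik/\kappa_b)\,\Gamma(1+ik/\kappa_c)}\;.
\ee
We call a mode {\it oscillating} if $\Rp k\neq0$.

Our first task is to trade $D$ for a quantity that stays regular when the horizons merge. Let $\cM_b$ and $\cM_c$ denote counterclockwise continuation around $r_b$ and $r_c$. For generic $k$,
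\be
\cM_b=e^{\pi k/\kappa_b}-2\sinh\frac{\pi k}{\kappa_b}\;\Pi_b\;,\qquad
\cM_c=e^{-\pi k/\kappa_c}+2\sinh\frac{\pi k}{\kappa_c}\;\Pi_c\;,
\ee
where $\Pi_b$ projects onto $\psi_b(k)$ along $\psi_b(-k)$, and $\Pi_c$ projects onto $\psi_c(-k)$ along $\psi_c(k)$. Since $W(\psi_b(k),\psi_b(-k))=W(\psi_c(-k),\psi_c(k))=-2ik$, we have
\be
\tr(\Pi_b\Pi_c)=\frac{W(\psi_b(k),\psi_c(k))\,W(\psi_b(-k),\psi_c(-k))}{4k^2}\;.
\ee
The reflection formula for the gamma function then shows that $T(k)=\tr(\cM_b\cM_c)$ satisfies
\be
\frac{\pi^2}{\kappa_b\kappa_c}\,D(k)D(-k)=2\cosh\sigma k-T(k)\;.
\label{ident}
\ee
Both sides are entire, so this holds for all $k$. If $D(-k)$ vanished for $\Ip k>0$, the non-negative operator $-\partial_x^2+V$ would have an eigenvalue $k^2$ outside $[0,\infty)$. Hence the modes are exactly the zeros of the right-hand side, with the same multiplicities.

To evaluate $T$, note that $r=\infty$ is an ordinary point of equation (\ref{ode}), as one sees in the variable $1/r$. A loop around both horizons can therefore be pulled over the Riemann sphere onto a reversed loop around $r_0$ and $0$. The reversal does not affect the trace of a unimodular matrix. Thus $T=\tr(\cM_s\cM_0)$, where $\cM_s$ and $\cM_0$ are the counterclockwise monodromies around the singularity $r=0$ and around $r_0$, based in the interval $(r_0,0)$.

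At $r=0$ the exponents are $2$ and $0$. Substitution in equation (\ref{ode}) gives the solutions
\be
\phi=\frac{r^2}{4M}+\dots\;,\qquad
\chi=1+\frac{Lr}{2M}+\dots-\frac{L^2}{2M}\,\phi\ln r\;,
\ee
where the dots are convergent power series and $W(\chi,\phi)=-1$. It follows that
\be
\cM_sv=v+i\pi\gamma\,W(v,\phi)\,\phi\;,\qquad \gamma=L^2/M\;.
\label{unip}
\ee
The eigenvalues of $\cM_0$ are $e^{\pm\tau k}$, and so
\be
T=2\cosh\tau k+i\pi\gamma\,W(\cM_0\phi,\phi)=2\cosh\tau k+i\pi\gamma\,W(\phi_+,\phi_-)\;.
\label{Texact}
\ee
Here $\phi_+$ and $\phi_-$ are the continuations of $\phi$ to the half-line $r<r_0$ through the upper and lower half-planes.

We now choose the path of continuation. The function $z=\int_0^r dr/f$ is a Schwarz--Christoffel map. Following the real axis, one finds that it takes the upper half-plane onto the strip $-\pi/(2\kappa_b)<\Ip z<h$, slit along the negative real axis, where $h=\tau/2$. The upper edge of the strip is the image of the real line outside $[r_0,r_c]$, and $\Rp z$ decreases along it from $r_c$ through infinity to $r_0$. Integration along the imaginary $r$ axis, where $\Ip f>0$, shows that $\Rp z(\infty)>0$. The segment $z=it$, $0<t\le h$, is therefore the image of a curve that runs from the origin to a point of the half-line $r<r_0$.

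All of this remains true at $\Delta=0$, where the strip becomes a half-plane, and the curve depends continuously on $\Delta\in[0,\Delta_0]$. Near the origin, $r$ is an analytic function of $\sqrt t$ with leading term $2\sqrt{Mt}\,e^{3\pi i/4}$. By compactness, then,
\be
q(t)\equiv-V=\frac{L\,e^{-i\pi/4}}{4\sqrt M\,t^{3/2}}+\cO(L/t)\;,\qquad 0<t\le h\;.
\label{q}
\ee
This is the source of the uniformity in $\Delta$: the curve keeps away from the merging horizons.

Put $k=iy$, with $\Rp y>0$, so that purely damped modes have real $y$. Along the curve, $\phi_+=-ig(t)$, where
\be
g(t)=\frac{\sin yt}{y}+\int_0^t\frac{\sin y(t-s)}{y}\,q(s)g(s)\,ds\;.
\label{volt}
\ee
Along its mirror image, $\phi_-=i\tilde g(t)$, where a tilde means that $q$ is replaced by its complex conjugate. Since $d/dz=\mp i\,d/dt$ on the two curves, $W(\phi_+,\phi_-)=i(g\tilde g)'(h)$. The exact mode condition is thus
\be
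2\cos\sigma y=T=2\cos\tau y-\pi\gamma\,(g\tilde g)'(h)\;.
\label{exact}
\ee

The natural expansion parameter, and the relative error that will accompany it, are
\be
\eps=L\sqrt{\frac{\pi}{8My}}\;,\qquad \varrho=|\eps|\ln\frac1{|\eps|}\;.
\ee
From here on we assume $|\eps|\le\eps_0$, with $\eps_0$ a small constant that depends only on $\Delta_0$. This amounts to $M|k|\gg\ell^4$ and, for any given $\ell$ and $\Delta$, leaves out finitely many modes.

Let $\omega(t)=\min(t,1/|y|)$. The kernel of equation (\ref{volt}) is bounded by $\omega(t)e^{|\Ip y|(t-s)}$, and equation (\ref{q}) gives $I\equiv\int_0^h\omega|q|\,dt=\cO(\eps)$. The $p$th iterate is therefore at most $\omega(t)e^{|\Ip y|t}I^p/p!$. Summing, and differentiating equation (\ref{volt}) once, we get
\be
|g(t)|\le e^I\omega(t)e^{|\Ip y|t}\;,\qquad
\Big|g(t)-\frac{\sin yt}{y}\Big|\le(e^I-1)\,\omega(t)e^{|\Ip y|t}\;,\qquad
|g'(t)|\le e^Ie^{|\Ip y|t}\;.
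\label{bounds}
\ee
In particular, $|T|\le3e^{\tau|\Ip y|}$. Because $|2\cos\sigma y|\ge e^{\sigma|\Ip y|}-1$, any mode obeys $e^{(\sigma-\tau)|\Ip y|}\le4$; that is, $|\Ip y|\le\kappa_b\ln2/\pi$. No modes are lost if we confine ourselves to $|\Ip y|\le2$.

In this strip we write $yg(h)=\alpha\sin yh-\beta\cos yh$ and $g'(h)=\alpha\cos yh+\beta\sin yh$, with
\be
\alpha=1+\int_0^h q\,g\cos yt\,dt\;,\qquad \beta=\int_0^h q\,g\sin yt\,dt\;.
\ee
By equation (\ref{bounds}), replacing $g$ with $\sin(yt)/y$ in these integrals costs $\cO(\eps^2)$. The remainder in equation (\ref{q}) contributes $\cO(L|y|^{-1}\ln|y|)=\cO(\eps\varrho)$. For the leading term, we substitute $v=yt$ and extend the integration from $yh$ to $+\infty$, at a cost of $\cO(L/y)$. The integrals
\be
\int_0^\infty\frac{\sin v\cos v}{v^{3/2}}\,dv=\int_0^\infty\frac{\sin^2v}{v^{3/2}}\,dv=\sqrt\pi
\ee
then show that both $\alpha-1$ and $\beta$ equal $\frac12(1-i)\eps+\cO(\eps\varrho)$. Now
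\be
y\,(g\tilde g)'(h)=(\alpha\tilde\alpha-\beta\tilde\beta)\sin\tau y-(\alpha\tilde\beta+\tilde\alpha\beta)\cos\tau y\;,
\ee
and $\pi\gamma/y=8\eps^2$. Consequently,
\be
\frac T2=P\cos\tau y-Q\sin\tau y\;,\qquad P=1+4\eps^3[1+\cO(\varrho)]\;,\qquad Q=4\eps^2[1+\cO(\eps)]\;,
\ee
where $P$ and $Q$ are holomorphic in the strip and real on the real axis. The important point is that $P>1$ on the real axis, so that $|T|$ can exceed $2$ there.

Let us write $P=R\cos\eta$ and $Q=R\sin\eta$, with $R$ near $1$ and $\eta$ near $0$, and define
\be
B=\frac{\pi y}{\kappa_b}-\frac\eta2\;,\qquad C=\frac{\pi y}{\kappa_c}+\frac\eta2\;,\qquad \mu^2=\frac{R-1}{R+1}\;.
\ee
Equation (\ref{exact}) reads $\cos(C+B)=R\cos(C-B)$, which is the same as
\be
E\equiv\sin B\sin C+\mu^2\cos B\cos C=0\;,\qquad
\eta=4\eps^2[1+\cO(\eps)]\;,\quad \mu^2=2\eps^3[1+\cO(\varrho)]\;.
\label{normal}
\ee
The leading condition of \cite{CNS} is the case $\eta=\mu=0$.

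We turn to the solution of equation (\ref{normal}). Cauchy's estimate gives $\eta'=\cO(\eps^2)$ for $|\Ip y|\le1$, so $B$ and $C$ are nearly linear. The real solutions of $B=n\pi$ and of $C=m\pi$ form two ladders, with rungs at
\be
b_n=n\kappa_b+\frac{L^2}{4Mn}+\cO(\kappa_c\eps^3)\;,\qquad
c_m=m\kappa_c-\frac{L^2}{4Mm}+\cO(\kappa_c\eps^3)\;.
\label{rungs}
\ee
At a zero of $E$, either $|\tan B|\le|\mu|$ or $|\tan C|\le|\mu|$. Every mode is therefore within $\cO(\kappa_c\eps^{3/2})$ of a rung. We say that $b_n$ and $c_m$ are {\it paired} if $\delta=b_n-c_m$ satisfies $|\delta|<\kappa_c/10$. A rung has at most one partner.

Around an unpaired rung, draw a circle of radius $\kappa_c/20$. On it, $|\sin B\sin C|$ is bounded below and the cosines are bounded above. By Rouch\'e's theorem, $E$ has exactly one zero inside, and this zero is real because nonreal zeros come in conjugate pairs. The cotangent belonging to the other ladder is bounded in the disc, so the zero is within $\cO(\kappa_c\eps^3)$ of the rung.

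For a pair, take the circle of radius $\kappa_c/5$ about the midpoint $y_0=(b_n+c_m)/2$. It encloses exactly two zeros, by the same argument. They are the zeros of
\be
F(y)=(y-b_n)(y-c_m)+G(y)\;,\qquad G=\mu^2\,(y-b_n)\cot B\;(y-c_m)\cot C\;.
\ee
The function $G$ is holomorphic and $\cO(\kappa_c^2\eps^3)$ in the larger disc of radius $\kappa_c/2$. Hence $G'=\cO(\kappa_c\eps^3)$ and $G''=\cO(\eps^3)$ in the smaller one. On the real diameter, $F$ is real, strictly convex and positive at both ends. Its minimum lies at $y_*=y_0+\cO(\kappa_c\eps^3)$, and
\be
F(y)=F(y_*)+(y-y_*)^2[1+\cO(\eps^3)]\;,\qquad F(y_*)=w_{nm}^2-\frac{\delta^2}{4}\;,
\ee
where $w_{nm}^2=G(y_0)+\cO(\kappa_c^2\eps^6)>0$. The two zeros are real and distinct, coincident, or nonreal according as $F(y_*)$ is negative, zero or positive. Expanding the cotangents, we find $w_{nm}=w(y_0)[1+\cO(\varrho+\delta^2/\kappa_c^2)]$, with
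\be
w(y)=\frac{\sqrt{2\kappa_b\kappa_c}}{\pi}\,\eps^{3/2}
=\frac{\sqrt{\kappa_b\kappa_c}\;[\ell(\ell+1)]^{3/2}}{(128\pi)^{1/4}\,(My)^{3/4}}\;.
\label{w}
\ee

We have arrived at the main result. {\it Uniformly in $\ell$ and in $0<\Delta\le\Delta_0$, the modes with $|\eps|\le\eps_0$ are as follows. Each unpaired rung carries one simple, purely imaginary mode, at $k=ib_n+\cO(\kappa_c\eps^3)$ or $k=ic_m+\cO(\kappa_c\eps^3)$. Each pair carries two modes,}
\be
k=\frac i2(b_n+c_m)\pm\sqrt{w_{nm}^2-\frac14(b_n-c_m)^2}+\cO(\kappa_c\eps^3)\;.
\label{pair}
\ee
{\it These oscillate if $|b_n-c_m|<2w_{nm}$, form a double mode if equality holds, and are otherwise purely imaginary. There are no other modes.}

Let us now fix $\ell$ and $\Delta$, and ask which pairs oscillate. By equation (\ref{rungs}), $\delta=\kappa_b(n-m\theta)+\cO(1/m)$, whereas $w$ is of the larger order $m^{-3/4}$. Writing $\|\cdot\|$ for the distance to the nearest integer, we see that the rung $c_m$ belongs to an oscillating pair precisely when
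\be
\|m\theta\|<\lambda\,m^{-3/4}[1+o(1)]\;,\qquad \lambda=2w(\kappa_c)/\kappa_b\;.
\label{crit}
\ee
Whatever the value of $\theta$, Dirichlet's theorem supplies infinitely many $m$ with $\|m\theta\|\le1/m$. For these, $\delta=o(w)$, and equation (\ref{pair}) gives $|\Rp k|=w[1+o(1)]$. No mode can exceed this bound. {\it For every mass and every $\ell\ge1$, there are thus infinitely many oscillating modes, and}
\be
\limsup_{|k|\to\infty}\;|\Rp k|\,|Mk|^{3/4}=\frac{\sqrt{\kappa_b\kappa_c}\;[\ell(\ell+1)]^{3/2}}{(128\pi)^{1/4}}\;.
\label{env}
\ee

Next, let $N(Y)$ be the number of oscillating modes with $\Ip k\le Y$, and let $Z(X)$ be the number of $m\le X$ that satisfy equation (\ref{crit}). Then $N(Y)=2Z(Y/\kappa_c)+\cO(1)$. If $\theta=p/\nu$ in lowest terms, a large $m$ is counted exactly when $\nu$ divides it, so that
\be
N(Y)=\frac{2Y}{\nu\kappa_c}+\cO(1)\;.
\label{rat}
\ee
If $\theta$ is irrational, equidistribution of $m\theta$ gives $N(Y)=o(Y)$. The true rate of growth depends on the condition
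\be
\lim_{\nu\to\infty}\nu^{4/3}\|\nu\theta\|=\infty\;,
\label{dioph}
\ee
where $\nu$ runs over the integers. We examine it by counting in blocks, a classical device of Diophantine approximation \cite{Lang}.

Suppose first that condition (\ref{dioph}) holds. Fix a large $K$. For large $X$, Dirichlet's theorem gives coprime $p$ and $\nu$ with $\nu\le X/K$ and $|\nu\theta-p|\le K/X$. As $X\to\infty$, irrationality forces $\nu\to\infty$, and condition (\ref{dioph}) then forces $\nu X^{-3/4}\to\infty$. In any block of $\nu$ consecutive integers, the points $m\theta$ lie, modulo one, within $K/X\le1/\nu$ of a regular grid of spacing $1/\nu$. An arc of length $l$ therefore contains $l\nu+\cO(1)$ of them. For a block inside $(X,2X]$, the arc in equation (\ref{crit}) has a length that is constant up to a factor $1+\cO(1/K)+o(1)$, and $l\nu\to\infty$. The last, incomplete block contributes $\cO(X^{1/4}/K)$. Hence
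\be
Z(2X)-Z(X)=[1+\cO(1/K)+o(1)]\sum_{X<m\le2X}2\lambda m^{-3/4}\;.
\ee
Summing over dyadic ranges and letting $K\to\infty$, we obtain $Z(X)\sim8\lambda X^{1/4}$.

Suppose instead that $\theta$ is irrational and condition (\ref{dioph}) fails. There is then a sequence of reduced fractions $p/\nu$, with $\nu\to\infty$, along which $\nu^{4/3}(\nu\theta-p)$ tends to a finite limit $\zeta$. Put $m=\xi\nu^{4/3}$, with $1\le\xi\le2$. Equation (\ref{crit}) becomes $|u+\zeta\xi|<\lambda\xi^{-3/4}+o(1)$ for some integer $u\equiv mp$ modulo $\nu$. In a block of $\nu$ consecutive values of $m$, each residue occurs once, while $\xi$ changes by only $\nu^{-1/3}$. Away from finitely many values of $\xi$, the block thus contributes $J(\xi)$, the number of integers $u$ with $|u+\zeta\xi|<\lambda\xi^{-3/4}$, and every block contributes a bounded amount. It follows that
\be
\nu^{-1/3}\left[Z(\xi\nu^{4/3})-Z(\nu^{4/3})\right]\longrightarrow\int_1^\xi J(\xi')\,d\xi'\;.
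\ee
If $Z(X)$ were asymptotic to a positive multiple of $X^{1/4}$, then $J$ would be a positive multiple of $\xi^{-3/4}$ almost everywhere. This is impossible, since $J$ takes integer values.

Inserting the value of $\lambda$, we conclude that {\it the law}
\be
N(Y)\sim\frac{8\,[\ell(\ell+1)]^{3/2}}{M\sqrt{\kappa_b\kappa_c}}\left(\frac{2MY}{\pi}\right)^{1/4}
\label{count}
\ee
{\it holds if and only if $\kappa_c/\kappa_b$ satisfies condition (\ref{dioph}).} By the Borel--Cantelli lemma, the condition holds for almost every mass. By Roth's theorem \cite{Roth}, it also holds for every algebraic irrational $\theta$. So whenever $M/a$ is algebraic, the count is given by either equation (\ref{rat}) or equation (\ref{count}).

Finally, let the mass vary at fixed $\ell$. Choose any rational $\theta_1\in(0,1)$ and write it as $n/m$, with $n$ and $m$ large and not necessarily coprime. At $\theta=\theta_1$ we have $\delta=o(w)$, so the pair $(b_n,c_m)$ oscillates. As $\theta$ increases to $\theta_1(1+1/(20m))$, the two rungs remain paired, and $|\delta|$ grows to about $\kappa_c/20$, which far exceeds $2w_{nm}$. The minimum $F(y_*)$ varies continuously and changes sign, so it vanishes somewhere on the way. Since $m$ may be taken as large as we please, {\it for each $\ell$ the masses that possess a double quasinormal frequency are dense in the allowed range.} Such a frequency lies a distance $w[1+o(1)]$ from both $in\kappa_b$ and $im\kappa_c$, and so it is a double pole of the Green function.

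\section{Discussion}

Let us first return to the question of \cite{MM}, namely when the degenerate limit may be taken. Equation (\ref{ident}) gives a simple answer. The trace $T$ is regular at $\Delta=0$, because its loop surrounds both horizons, and all of the singular behavior resides in $\cosh\sigma k$. At $\Delta=0$ and $k=0$, the exponents at the double horizon are $-\frac12\pm i\sqrt{L-1/4}$, so that $T=-2\cosh(2\pi\sqrt{L-1/4})$. For fixed $\ell$, the modes with $\Delta\to0$ and $n\Delta\to0$ therefore obey
\be
k=\frac{2\pi}{\sigma}\left[i\Big(n+\frac12\Big)\pm\sqrt{\ell(\ell+1)-\frac14}+o(1)\right]\;.
\ee
This is the known P\"oschl--Teller spectrum \cite{CL}. The highly damped regime is $n\Delta\gg\ell^4$, so the two treatments describe different ranges of $n$ in one exact condition. In the second range the dependence on $\ell$ does survive at leading order in the real part, as Medved and Martin expected. However, it is cubic rather than quartic, and it decays with $n$. Their formula was obtained by linearizing $f$ before continuing to $r=0$, which alters both the singularity and the zero at $r_0$.

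Secondly, equation (\ref{pair}) takes a simple form for squeezed horizons. With $m=n+s$, one has $n\kappa_b-m\kappa_c=(\kappa_c/\kappa_0)(n\kappa_b-s\kappa_0)$. This changes by an amount of order $\Delta^2$ when $n$ increases by one at fixed $s$, and the step is much smaller than $w$ if $\ell^4\Delta^{-1}\ll n\ll\ell^4\Delta^{-7/3}$. In that range the oscillating modes fill out a chain of ellipses,
\be
(\Rp k)^2+\frac{\kappa_c^2}{4\kappa_0^2}\,(\Ip k-s\kappa_0)^2=w(s\kappa_0)^2\,[1+o(1)]\;,
\ee
joined by stretches of purely imaginary modes. Since $\kappa_0\to1/(4M)$ as $\Delta\to0$, the largest real part on the $s$th ellipse is asymptotically $\kappa_b[\ell(\ell+1)]^{3/2}(2\pi s^3)^{-1/4}$. This accounts for the decaying oscillations reported in \cite{YF}. At still larger $n$, an ellipse holds at most one pair, and arithmetic decides which ellipses are occupied.

Thirdly, the result can be set against published values. The shift $L^2/(4Mn)$ in equation (\ref{rungs}) coincides with the Schwarzschild term of \cite{CO}. For $M=1$, $\ell=1$ and $\Lambda=3/a^2=0.02$, the dampings tabulated in \cite{KZ} at $n=10^4$, $2\times10^4$ and $2\times10^5$ exceed $n\kappa_b$ by $1.00\times10^{-4}$, $4.9\times10^{-5}$ and $5\times10^{-6}$, and our shift is $1/n$. The oscillating modes are easily missed in such a sample, since for a typical mass their frequency of occurrence falls as $n^{-3/4}$. They are nonetheless always present, and so is the cosmological ladder. Both horizons thus contribute, as was argued in \cite{MM}.

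Double frequencies, or exceptional points, have lately been found in several black hole spectra \cite{Mot,NO,ROGB}. Here they are dense in the one-parameter Schwarzschild--de Sitter family. As for the proposal of Hod, the real parts in equation (\ref{pair}) involve both temperatures, the multipole and the arithmetic of $\theta$. It is hard to read them as a property of a single horizon.

We close with two limitations. The estimates are not uniform in the Schwarzschild limit $\Delta\to\infty$, where the cosmological ladder becomes a branch cut. Also, for $1\lesssim n\Delta\lesssim\ell^4$, equation (\ref{exact}) remains exact but we have given no explicit approximation to its roots.

\section*{Addendum}

The method also applies to scalar ($j=0$) and axial gravitational ($j=2$) perturbations, for which
\be
V=f\left[\frac{L}{r^2}+(1-j^2)\frac{2M}{r^3}-\frac{2\delta_{j0}}{a^2}\right]\;,\qquad \ell\ge j\;.
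\ee
We now fix $\ell$ and allow constants to depend on it. The operator $-\partial_x^2+V$ is again non-negative: for $j=2$ because $r>2M$, and for $j=0$ because $V=Lf/r^2+r^{-1}\partial_x^2r$. For $j=2$, infinity is an ordinary point. For $j=0$, the function $\psi/r$ has exponents $0$ and $3$ in $1/r$. The coefficient of $1/r$ in its series vanishes, and with it the obstruction at third order, so the monodromy at infinity is still trivial.

Take $\phi=(r/2\sqrt M)^{1+j}(1+\dots)$. For $j=0$, the second solution is $\chi=\phi\ln r+\dots$, with $W(\chi,\phi)=1/2$. For $j=2$, it is $\chi=r^{-1}+\dots-(k^2+k_1^2)\,r^3\ln r/(16M^2)+\dots$, where $k_1$ does not depend on $k$. Equations (\ref{unip}), (\ref{Texact}) and (\ref{exact}) then hold with $\gamma=4$ and $\gamma=k^2+k_1^2$, respectively. The function $g$ is now the solution of
\be
g''+y^2g=\left[\frac{j^2-1}{4t^2}+q(t)\right]g\;,\qquad q=\cO(t^{-3/2})\;,
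\ee
that behaves as $t^{(1+j)/2}$ at the origin.

For $q=0$, this solution is $g_0=(2/y)^{j/2}\sqrt t\,J_{j/2}(yt)$. Lemma 2.2 of \cite{KST}, rescaled to the interval $(0,h)$, states that for large $|y|$
\be
|g(h)-g_0(h)|+\frac{|g'(h)-g_0'(h)|}{|y|}
=\cO\left(\frac{e^{|\Ip y|h}}{|y|^{(1+j)/2}}\int_0^h\frac{t\,(1+|\ln t|)\,|q|}{1+|y|t}\,dt\right)\;.
\ee
It is stated there for real $q$, but its proof is an iteration that involves only $|q|$. The integral is $\cO(|y|^{-1/2}\ln|y|)$. By the asymptotics of the Bessel functions, $(g_0^2)'(h)$ has leading term $(2/\pi)\cos\tau y$ for $j=0$ and $-(8/\pi y^2)\cos\tau y$ for $j=2$. In both cases, equation (\ref{exact}) becomes
\be
\cos\sigma y+3\cos\tau y=\cO\left(|y|^{-1/2}\ln|y|\;e^{\tau|\Ip y|}\right)\;.
\label{cns}
\ee
The left-hand side is that of \cite{CNS}. What we have added is an error bound that is uniform for $0<\Delta\le\Delta_0$. It shows that $\ell$ drops out of the leading condition once $n\Delta$ is large, however tightly the horizons are squeezed.

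Equation (\ref{cns}) also tells us how many of these modes are purely damped. Fix $\Delta$, with $\theta$ irrational. As before, the large zeros lie in $|\Ip y|<1$, and $\cos\sigma y$ dominates on the lines $\Ip y=\pm1$. The argument principle then gives a total of $\sigma/\pi=1/\kappa_b+1/\kappa_c$ modes per unit damping.

To count the real zeros, consider the function $\cos(s+\sigma v)+3\cos(s'+\tau v)$ on $0\le v\le1$, for $(s,s')$ on the torus. Outside a closed null set of the torus, its zeros are simple and interior, so their number is unchanged by a small real-analytic perturbation. On the null set, the perturbed number stays bounded, by Hurwitz's theorem and compactness. The error in equation (\ref{cns}) is such a perturbation, and the flow $(\sigma y,\tau y)$ is equidistributed on the torus. The density of real zeros is therefore $(2\pi)^{-2}$ times the unsigned flux of the vector $(\sigma,\tau)$ through the curves $s'=\pm\arccos(-\frac13\cos s)$. Their slopes are $\mp\sin s/\sqrt{9-\cos^2s}$, and the mean of $|\tau+b|$ and $|\tau-b|$ is $\max(\tau,|b|)$. {\it For irrational $\theta$, the purely imaginary scalar or gravitational modes thus have the density}
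\be
\frac{2}{\pi^2}\int_0^{\pi/2}\max\left(\tau,\;\frac{\sigma\sin s}{\sqrt{9-\cos^2s}}\right)ds\;.
\ee
The second entry is at most $\sigma/3$. Hence the density equals $1/\kappa_c-1/\kappa_b$ exactly when $\kappa_b\ge2\kappa_c$. The oscillating modes then have density $2/\kappa_b$, as in Schwarzschild space. For $\kappa_b<2\kappa_c$ the purely damped modes exceed this density, and their share of the spectrum tends to $(2/\pi)\arcsin(1/3)$ as the horizons merge.

\end{document}
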